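# A one-sided proof of the learning-rate theorem for distributed hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalitha, Javidi and Sarwate proved that, under log-linear social learning on any strongly connected network, every node rejects every wrong hypothesis at an exponential rate equal to a weighted average of Kullback–Leibler divergences. We give a short proof. The inequality of arithmetic and geometric means shows that no node is slower than this rate. The ordinary strong law shows that the network average has exactly this rate, so no node is faster. Periodic networks need no separate treatment, and the divergences may be infinite. We also give short proofs of the accompanying concentration and large deviation theorems, and remove the period of the network from the concentration exponent.

## 1. The theorem

There are $n$ nodes and hypotheses $1,\dots,M$, where $M\ge2$ and hypothesis $M$ is true. Under hypothesis $k$, the observation of node $j$ has density $f_j(\cdot\,;k)$. The observation vectors $(X_1^t,\dots,X_n^t)$, $t\ge1$, are i.i.d., and $X_j^t$ has density $f_j(\cdot\,;M)$. Observations made at the same time may be arbitrarily dependent.

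Let $W$ be a row-stochastic matrix. Node $i$ updates a public belief $b_i^t$ and a private belief $q_i^t$, both probability vectors on the hypotheses, by

$$
b_i^t(k)\propto q_i^{t-1}(k)\,f_i(X_i^t;k),
\qquad
q_i^t(k)\propto\prod_j b_j^t(k)^{W_{ij}}.
$$

We set $0^0=1$ and $-\log0=\infty$, and write $W^s_{ij}$ for $(W^s)_{ij}$. By induction, $b_i^t(M)$ and $q_i^t(M)$ are almost surely positive, so the updates are well defined.

We assume the following throughout, as in [1].

* **(A1)** For each $k<M$, some node $j$ has $D_j(k):=D\big(f_j(\cdot\,;M)\,\|\,f_j(\cdot\,;k)\big)>0$.
* **(A2)** $W$ is irreducible.
* **(A3)** The fixed initial beliefs $q_i^0(k)$ are all positive.

By (A2), there is a unique probability vector $v$ with $vW=v$, and its entries are positive. Define

$$
K_k=\sum_j v_jD_j(k)\in(0,\infty],
\qquad
\rho_i^t(k)=-\frac1t\log q_i^t(k).
$$

**Theorem 1** ([1, Theorem 1]). *Almost surely, for every node $i$ and every $k<M$,*

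$$
q_i^t(M)\to1
\qquad\text{and}\qquad
\rho_i^t(k)\to K_k .
$$

*The same holds for the public beliefs.*

## 2. Previous proofs and what is new

For a fixed wrong hypothesis, the vector of the nodes' log-odds satisfies a recursion $y(t)=W(y(t-1)+\xi(t))$ with i.i.d. inputs $\xi(t)$. The proofs I know estimate the resulting weighted sum from both sides.

* **The original proof** [1] partitions the nodes into cyclic classes and splits time into residues modulo the period. It discards the most recent observations, approximates the remaining weights, and applies the strong law to each main term and each error term.
* **For aperiodic networks**, one replaces $W^s$ by its limit and bounds the error. See Bordignon, Matta and Sayed [2, Lemma 8]. Shahrampour, Rakhlin and Jadbabaie [3] and Nedić, Olshevsky and Uribe [4] obtain finite-time bounds for closely related rules, assuming mixing and bounded log-likelihood ratios. These results do not cover Theorem 1 in full.
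* **For finite divergences**, one can instead quote a strong law for triangular arrays of weights, such as that of Choi and Sung [5]. This moves the work into the citation.

The theorem for irreducible $W$ and finite divergences also appears in the monograph of Matta, Bordignon and Sayed [6, Theorem 5.2]. I rely on [7] for that statement and have not examined the monograph's proof.

Periodicity is a real obstacle to deducing the theorem from the strong law for the inputs. If $W$ swaps two nodes, $y(0)=0$ and $\xi(t)=(-1)^t(1,-1)$, then the input averages tend to zero, but $y(t)/t=(-1)^{t+1}(1,-1)$ does not converge.

**What is new.** Our proof estimates only one side, the side on which likelihood ratios automatically have moments. The identity $vW=v$ supplies the other side. There are no cyclic classes, no convergence theorem for $W^s$, no splitting of time and no truncation. The tools are two elementary inequalities, monotone convergence, and one application of the scalar i.i.d. strong law. For a single node, the theorem is itself that strong law for log-likelihood ratios.

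Fractional moments of likelihood ratios go back to Chernoff [8], and the exponent $1/2$ is used for distributed learning in [9]. The contribution here is to let the exponent tend to zero and combine the resulting bound with the network average, which identifies the exact rate.

Section 4 proves the other two theorems of [1]. The concentration bound there is stronger than the original. The large deviation proof keeps the original strategy of comparison with an i.i.d. sum, but needs one estimate in place of four lemmas.

## 3. Proof of Theorem 1

We first record the standard fact that

$$
\frac1t\sum_{s=1}^tW^s_{ij}\to v_j. \tag{1}
$$

Indeed, the stochastic matrices $A_t=\frac1t\sum_{s=1}^tW^s$ satisfy $A_tW-A_t=(W^{t+1}-W)/t\to0$. So every row of every limit point of $(A_t)$ is stationary, and hence equals $v$.

Fix $k<M$, write $K=K_k$, and put

$$
R_i(t)=\frac{q_i^t(k)}{q_i^t(M)},\qquad
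Z_j(t)=\frac{f_j(X_j^t;k)}{f_j(X_j^t;M)},\qquad
r_i(t)=-\frac1t\log R_i(t).
$$

With $Z_j=Z_j(1)$, we have $\mathbb EZ_j\le1$ and $\mathbb E[-\log Z_j]=D_j(k)$. The normalizing constants cancel in the update rule, leaving

$$
R_i(t)=\prod_j\big(R_j(t-1)Z_j(t)\big)^{W_{ij}}. \tag{2}
$$

Iterating gives

$$
R_i(t)=\prod_jR_j(0)^{W^t_{ij}}\;\prod_{s=1}^t\prod_jZ_j(t+1-s)^{W^s_{ij}}. \tag{3}
$$

The first product is at most $C:=\max_jR_j(0)$.

**Step 1: no node is slower than $K$.** For $0<p\le1$, let

$$
\delta_j(p)=\mathbb E\,\frac{1-Z_j^p}{p}.
$$

As $p$ decreases from $1$ to $0$, the integrand increases from the integrable variable $1-Z_j$ to $-\log Z_j$. So $\delta_j(p)\uparrow D_j(k)$ by monotone convergence. Given a real number $c<K$, fix $p$ with $\sum_jv_j\delta_j(p)>c$.

For any probability vector $w$, the inequality of arithmetic and geometric means gives

$$
\mathbb E\prod_jZ_j^{pw_j}
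\le\sum_jw_j\,\mathbb EZ_j^p
=1-p\sum_jw_j\delta_j(p)
\le\exp\Big(-p\sum_jw_j\delta_j(p)\Big).
$$

The factors in (3) with different $s$ are independent. Applying this bound to each of them, and then using (1), we get

$$
\mathbb E\,R_i(t)^p
\le C^p\exp\Big(-p\sum_{s=1}^t\sum_jW^s_{ij}\delta_j(p)\Big)
=\exp\Big(-pt\sum_jv_j\delta_j(p)+o(t)\Big). \tag{4}
$$

Hence $\mathbb E\sum_t\big(e^{ct}R_i(t)\big)^p<\infty$, so $e^{ct}R_i(t)\to0$ almost surely. Letting $c\uparrow K$ along a sequence gives

$$
\liminf_{t\to\infty}r_i(t)\ge K\quad\text{for every }i,\text{ almost surely.} \tag{5}
$$

**Step 2: no node is faster than $K$.** If $K=\infty$, there is nothing to prove. Otherwise every $\log Z_j$ is integrable. By (2) and $vW=v$,

$$
\sum_jv_j\log R_j(t)=\sum_jv_j\log R_j(t-1)+\sum_jv_j\log Z_j(t).
$$

This is a random walk with i.i.d. steps of mean $-K$. The strong law gives $\sum_jv_jr_j(t)\to K$ almost surely. Therefore, by (5),

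$$
v_i\limsup_{t\to\infty}r_i(t)
\le K-\sum_{j\ne i}v_j\liminf_{t\to\infty}r_j(t)
\le v_iK.
$$

Since $v_i>0$, we conclude that $r_i(t)\to K$.

**Step 3: from odds to beliefs.** Every $K_k$ is positive, so $q_i^t(k)/q_i^t(M)\to0$ for all $k<M$. Thus $q_i^t(M)\to1$, and

$$
\rho_i^t(k)=r_i(t)-\frac1t\log q_i^t(M)\to K_k.
$$

The public odds are $R_i(t-1)Z_i(t)$. Their $p$-th moments are at most $\mathbb ER_i(t-1)^p$, and the $v$-average of their logarithms is the same random walk as in Step 2. So the three steps apply to them unchanged. ∎

## 4. Concentration and large deviations

Since $q_i^t(k)\le R_i(t)$, Markov's inequality and (4) already show that $\mathbb P(\rho_i^t(k)\le c)$ decays exponentially for every $c<K_k$. This needs only (A1)–(A3). We now turn to the two-sided results of [1].

Fix a node $i$, and let $\|\cdot\|$ be the maximum norm on $\mathbb R^{M-1}$. Define the vectors

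$$
\rho^t=\big(\rho_i^t(k)\big)_{k<M},\qquad
x(t)=\Big(\log\frac{q_i^t(M)}{q_i^t(k)}\Big)_{k<M},\qquad
\ell_j(t)=\Big(\log\frac{f_j(X_j^t;M)}{f_j(X_j^t;k)}\Big)_{k<M}.
$$

They are almost surely finite under the hypotheses of either theorem below. Taking logarithms in (3) gives

$$
x(t)=c_t+\sum_{s=1}^t\sum_jW^s_{ij}\,\ell_j(t+1-s), \tag{6}
$$

where $(c_t)$ is deterministic and bounded.

For $x\in\mathbb R^{M-1}$, set $x_M=0$ and

$$
G_k(x)=\max_{1\le a\le M}(x_k-x_a),\qquad k<M.
$$

The map $G=(G_k)_{k<M}$ is positively homogeneous and $2$-Lipschitz. Since $t\rho_i^t(k)=\log\sum_{a=1}^Me^{x_k(t)-x_a(t)}$, we have

$$
\|t\rho^t-G(x(t))\|\le\log M. \tag{7}
$$

### 4.1 Concentration without the period

**Theorem 2.** *Suppose that $|\log(f_j(\cdot\,;a)/f_j(\cdot\,;a'))|\le L$ for all $j,a,a'$. Then, for every $k<M$ and $\epsilon>0$,*

$$
\limsup_{t\to\infty}\frac1t\log\mathbb P\big(|\rho_i^t(k)-K_k|\ge\epsilon\big)\le-\frac{\epsilon^2}{2L^2}.
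$$

*If $\epsilon>L-K_k$, then $\mathbb P(\rho_i^t(k)\ge K_k+\epsilon)=0$ for all large $t$.*

In [1, Theorem 2], the denominator is $2L^2d$, where $d$ is the period of $W$, and the numerator for the upper tail is capped at $\min_{a<M}K_a^2$. Neither loss occurs here.

*Proof.* Put $K_M=0$. By (6), each $x_k(t)-x_a(t)$ is a bounded deterministic term plus a sum of $t$ independent variables in $[-L,L]$. By (1), its mean is $t(K_k-K_a)+o(t)$. By Hoeffding's inequality [10], it differs from its mean by $u\ge0$ or more with probability at most $2e^{-u^2/(2tL^2)}$.

Since $\max_a(K_k-K_a)=K_k$, inequality (7) shows that $|\rho_i^t(k)-K_k|\ge\epsilon$ forces such a deviation for some $a$, with $u=t\epsilon-o(t)$. A union bound proves the first claim. The second holds because (6) and (7) give $\rho_i^t(k)\le L+O(1/t)$, with a deterministic error term. ∎

### 4.2 The large deviation principle

Let $Y(t)=\sum_jv_j\ell_j(t)$, and define

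$$
\Lambda(\lambda)=\log\mathbb Ee^{\langle\lambda,Y(1)\rangle},\qquad
I(z)=\sup_\lambda\{\langle\lambda,z\rangle-\Lambda(\lambda)\},\qquad
J(y)=\inf_{z:\,G(z)=y}I(z).
$$

**Theorem 3** ([1, Theorem 3]). *Suppose that $W$ is aperiodic and that $\mathbb Ee^{\alpha\|\ell_j(1)\|}<\infty$ for all $j$ and all $\alpha>0$. Then, for every Borel set $F\subseteq\mathbb R^{M-1}$,*

$$
-\inf_{F^\circ}J
\le\liminf_{t\to\infty}\frac1t\log\mathbb P(\rho^t\in F)
\le\limsup_{t\to\infty}\frac1t\log\mathbb P(\rho^t\in F)
\le-\inf_{\bar F}J.
$$

Like [1], we use Cramér's theorem for i.i.d. vectors [11, Theorem 2.2.30]. It states that, if $\Lambda$ is finite everywhere, then $\bar Y_t=\frac1t\sum_{s=1}^tY(s)$ satisfies these bounds with $I$ in place of $J$, and the sets $\{I\le\beta\}$ are compact.

No other large deviation result is needed, and neither is a rate of mixing. For related results on static and random networks, see [12, 13].

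*Proof.* Let $U(t)=\max_j\|\ell_j(t)\|$ and $\phi(\alpha)=\log\mathbb Ee^{\alpha U(1)}$. Both $\phi$ and $\Lambda$ are finite everywhere, and $\phi(\alpha)\to0$ as $\alpha\downarrow0$. By aperiodicity, $\varepsilon_s:=\sum_j|W^s_{ij}-v_j|\to0$.

Put $\Delta_t=\|\rho^t-G(\bar Y_t)\|$. By (6) and (7), there is a constant $C'$ such that

$$
t\Delta_t\le C'+2\sum_{s=1}^t\varepsilon_s\,U(t+1-s).
$$

By independence, for each $\alpha>0$,

$$
\log\mathbb Ee^{\alpha t\Delta_t}\le\alpha C'+\sum_{s=1}^t\phi(2\alpha\varepsilon_s)=o(t).
$$

Markov's inequality gives $\mathbb P(\Delta_t\ge\eta)\le e^{-\alpha\eta t+o(t)}$. As $\alpha$ is arbitrary,

$$
\frac1t\log\mathbb P(\Delta_t\ge\eta)\to-\infty\quad\text{for every }\eta>0. \tag{8}
$$

*Lower bound.* Take $z$ with $G(z)\in F^\circ$ and $I(z)<\infty$. Choose $\eta>0$ so that $F$ contains the ball of radius $3\eta$ about $G(z)$. Then

$$
\mathbb P(\rho^t\in F)\ge\mathbb P(\|\bar Y_t-z\|<\eta)-\mathbb P(\Delta_t\ge\eta).
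$$

By Cramér's theorem and (8), the lower limit in the theorem is at least $-I(z)$. Now optimize over $z$.

*Upper bound.* Take a real number $\beta<\inf_{\bar F}J$. The compact set $G(\{I\le\beta\})$ is disjoint from $\bar F$. So, for some $\eta>0$, we have $I>\beta$ on the closed set $A=\{z:\operatorname{dist}(G(z),F)\le\eta\}$. Also,

$$
\mathbb P(\rho^t\in F)\le\mathbb P(\bar Y_t\in A)+\mathbb P(\Delta_t\ge\eta).
$$

By Cramér's theorem and (8), the upper limit is at most $-\beta$. Let $\beta\uparrow\inf_{\bar F}J$. ∎

## 5. Differences from the printed statements

Theorems 2 and 3 differ from the arXiv text of [1] in three further details, each of which is a correction.

**Signs and the vector $Y$.** The rate function printed in [1] is that of $-\rho^t$, which is the variable treated in its proof. Our $G(x)$ equals its $-g(-x)$, so our $J(y)$ equals its $J(-y)$. As in that proof, $Y$ is a vector and $\Lambda$ is its joint log-moment generating function. The factorizations of $\Lambda$ displayed in [1] require independence that is not assumed, and we do not use them.

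**Exponential moments.** Assumption 5 of [1] asks for a finite log-moment generating function. The proof there uses finiteness at every argument, as we do. Finiteness near zero, which is all that the Gamma example in [1] provides, is not enough.

To see this, take $n=M=2$, $W_{11}=W_{22}=3/4$ and $W_{12}=W_{21}=1/4$. Let node 2 be uninformative, and let $f_1(x;2)=e^{-x}$ and $f_1(x;1)=xe^{-x}$ for $x>0$. Then $Y(t)=-\frac12\log X_1^t$. Taking $\lambda=3/2$ gives

$$
J(y)=I(y)\ge\tfrac32y-\log\Gamma(\tfrac14)\qquad(y>0).
$$

The log-odds $x(t)$ of node 1 equal $-\frac34\log X_1^t$ plus an independent term. By Theorem 1, that term is nonnegative with probability tending to one. Hence

$$
\mathbb P(\rho^t\ge y)\ge(1-o(1))\,\mathbb P\big(X_1^t\le e^{-4yt/3}\big)=e^{-4yt/3+o(t)}.
$$

This violates the large deviation upper bound when $y>6\log\Gamma(1/4)$.

**An endpoint.** The last bound of [1, Theorem 2] has exponent $\min_{a<M}K_a^2/(2L^2d)$ and is stated for $\epsilon\ge L-K_k$. Our Theorem 2 implies it for $\epsilon>L-K_k$. At equality it can fail.

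Take one node, two hypotheses, a uniform prior, and a log-likelihood ratio with values $\pm L$. Then $K_1=L\tanh(L/2)$ and $\mathbb P(\rho^t\ge L)\ge(1+e^{-L})^{-t}$. For $L=2$, the true exponent is below $0.13$, while the stated one exceeds $0.28$.

## References

1. A. Lalitha, T. Javidi and A. D. Sarwate, *Social learning and distributed hypothesis testing*, arXiv:1410.4307. Journal version: IEEE Trans. Inform. Theory 64 (2018). Numbering here follows the arXiv text.
2. V. Bordignon, V. Matta and A. H. Sayed, *Partial information sharing over social learning networks*, arXiv:2006.13659.
3. S. Shahrampour, A. Rakhlin and A. Jadbabaie, *Distributed detection: finite-time analysis and impact of network topology*, arXiv:1409.8606.
4. A. Nedić, A. Olshevsky and C. A. Uribe, *Fast convergence rates for distributed non-Bayesian learning*, arXiv:1508.05161.
5. B. D. Choi and S. H. Sung, *Almost sure convergence theorems of weighted sums of random variables*, Stochastic Anal. Appl. 5 (1987).
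6. V. Matta, V. Bordignon and A. H. Sayed, *Social Learning: Opinion Formation and Decision-Making over Graphs*, Now Publishers, 2025.
7. F. Scala, M. Carpentiero, V. Matta and A. H. Sayed, *Performance evaluation of social learning*, arXiv:2606.09176.
8. H. Chernoff, *A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations*, Ann. Math. Statist. 23 (1952).
9. A. Nedić, A. Olshevsky and C. A. Uribe, *Distributed learning for cooperative inference*, arXiv:1704.02718.
10. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).
11. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
12. D. Bajović, J. M. F. Moura, J. Xavier and B. Sinopoli, *Distributed inference over directed networks: performance limits and optimal design*, arXiv:1504.07526.
13. D. Bajović, *Inaccuracy rates for distributed inference over random networks with applications to social learning*, arXiv:2208.05236.
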